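# Heisenberg-limited inference on nonlinear functionals of rough waveforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how accurately a quantum sensor of $N$ spins can measure a functional $\int_0^1\Phi(f(t))\,dt$, such as the energy, of an unknown waveform that passes the sensor once. Entanglement, ancillas, feedback and control are unrestricted. For $s$-Hölder waveforms and smooth non-affine $\Phi$, we prove that the minimax root mean squared error has exact order $N^{-1}+N^{-4s/(2s+1)}$. The Heisenberg rate is thus attainable if and only if $s\ge 1/2$. For $s>1/2$ the error is asymptotic to $\pi\max|\Phi'|/N$. We also find the smoothness required of $\Phi$, the exponents for all $L^q$-integrals, and the detection boundary.

*Keywords:* Functional estimation, Heisenberg limit, minimax rate, quantum metrology, waveform estimation

*MSC:* 62G20, 81P50

## 1. Introduction

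Estimating a nonlinear functional of an unknown function is a classical topic of nonparametric statistics. From $n$ observations, or in white noise of level $n^{-1/2}$, the integrated square of a function of smoothness $s$ can be estimated at the rate $n^{-1/2}+n^{-4s/(4s+1)}$ and no faster; see Ibragimov et al. (1986), Bickel and Ritov (1988) and Donoho and Nussbaum (1990). Birgé and Massart (1995) and Kerkyacharian and Picard (1996) extend this to smooth integral functionals. The parametric rate therefore survives down to $s=1/4$. Much less is known for quantum sensors, whose parametric rate is the Heisenberg rate $1/N$ (Giovannetti et al., 2006).

We consider $N$ spins coupled to a real waveform $f$ through the Hamiltonian

$$H(t)=\frac{f(t)}2\sum_{i=1}^N\sigma_z^{(i)},\qquad 0\le t\le1. \tag{1}$$

As in Allen et al. (2025), the spins may be attached to a quantum computer which applies arbitrary gates. The quantity to be measured is

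$$T(f)=\int_0^1\Phi(f(t))\,dt. \tag{2}$$

Two neighbouring problems are well understood. The first has finitely many parameters. A single constant can be estimated with optimal error $\pi/N$ (Górecki et al., 2020). Qian et al. (2019) reach the Heisenberg rate for analytic functions of finitely many static fields, by linearizing around a pilot estimate. The second problem is to recover the whole waveform (Tsang et al., 2011). There the Heisenberg rate is lost: the optimal error is of order $N^{-s/(s+1)}$ in the closely related models of Berry et al. (2015) and Kura and Ueda (2020). Let us also mention the semiparametric Cramér–Rao bounds of Tsang et al. (2020) and the limits of Gardner et al. (2024) for the power of weak stochastic signals.

These results leave open when (2) can be measured at the Heisenberg rate, and what the best rate is otherwise. To our knowledge this has not been answered even for $\Phi(x)=x^2$. Linearizing around an optimal waveform estimate leaves a remainder of order $N^{-2s/(s+1)}$, which suffices only for $s\ge1$. Substituting $n=N^2$ in the classical rate suggests the threshold $s=1/4$. We prove that the threshold is $s=1/2$, the regularity of Brownian motion. We determine the rate for every $s$ without logarithmic gaps, and the exact constant for $s>1/2$.

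The main tool is a protocol which adds up local quadratic and cubic corrections coherently, in one register that is read only at the end. Several ingredients have precedents. The third-order expansion around a pilot is that of Birgé and Massart (1995) and Kerkyacharian and Picard (1996). Fourier coefficients on short bins, grouped into longer blocks and weighted with the help of a pilot, are used for volatility estimation by Reiß (2011) and Bibinger and Madensoy (2017). Phases quadratic in a driving field underlie geometric gates (Sørensen and Mølmer, 2000) and the sensing oracle of Allen et al. (2025).

Section 2 specifies the model and Section 3 constructs the protocol. Section 4 states the results and outlines the arguments. Section 5 contains the proofs.

## 2. Estimation problem and theoretical setup

For $0<s\le1$ and $L>0$, let $\mathcal F_s(L)$ be the set of functions $f:[0,1]\to[-1,1]$ with $|f(t)-f(t')|\le L|t-t'|^s$. For a random variable $X$ we write $\|X\|_k=(\mathbb E|X|^k)^{1/k}$.

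**Assumption 2.1.** The function $\Phi:[-1,1]\to\mathbb R$ is not constant. For some $\alpha\in[1,4]$, its derivative of order $\lceil\alpha\rceil-1$ is Hölder continuous with exponent $\alpha+1-\lceil\alpha\rceil$.

Let $D$ be the Lipschitz constant of $\Phi$. For $j=0,\dots,3$, put $c_j(b)=\Phi^{(j)}(b)/j!$ if $j<\alpha$, and $c_j=0$ otherwise. Then $|c_1|\le D$, and there is $M\ge1$ with

$$|c_j(b)|\le M,\qquad \Big|\Phi(x)-\sum_{j=0}^3c_j(b)(x-b)^j\Big|\le M|x-b|^\alpha,\qquad x,b\in[-1,1]. \tag{3}$$

**Definition 2.2.** A *protocol with budget $N$* starts from a unit vector in a separable Hilbert space and evolves it on $[0,1]$ under

$$H_0(t)+f(t)A(t),\qquad \|A(t)\|\le N/2. \tag{4}$$

The operators $H_0(t)$ and $A(t)$ are bounded, self-adjoint and piecewise norm-continuous in $t$. Finitely many unitary gates may be inserted, and an arbitrary measurement is made at time $1$. None of these choices depends on $f$.

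Intermediate measurements with feedback are included, since one may keep the measured register and use it as a control. The minimax risk is

$$R_N=\inf\ \sup_{f\in\mathcal F_s(L)}\|\hat T-T(f)\|_2,$$

where the infimum runs over protocols with budget $N$ and real outcome $\hat T$.

**Remark 2.3.** Models (1) and (4) have the same minimax risk. Clearly (1) is a special case of (4). Conversely, the states $|0\cdots0\rangle$ and $|1\cdots1\rangle$ span a qubit with coupling $\frac N2\sigma_z$. With $\vartheta=\arccos(2A/N)$, the two operators

$$\tfrac N2(\sigma_z\otimes\cos\vartheta\pm\sigma_x\otimes\sin\vartheta)$$

are unitary conjugates of $\frac N2\sigma_z\otimes I$, and their average is $\sigma_z\otimes A$. By the Lie–Trotter formula, fast alternation between them, interleaved with gates generated by $H_0$, approximates (4) uniformly over $\mathcal F_s(L)$. The risks converge because $\hat T$ may be clipped to the range of $\Phi$.

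Our upper bound also covers random waveforms of the following kind.

**Assumption 2.4.** The waveform is a continuous process with values in $[-1,1]$, not influenced by the sensor, and $\|f(t)-f(t')\|_8\le L|t-t'|^s$.

Every $f\in\mathcal F_s(L)$ qualifies. With $s=1/2$, so does the sine of a Brownian motion, although its paths are not $1/2$-Hölder.

## 3. The sensing protocol

Fix $\varepsilon\in(0,1/4]$ and a real, even $\phi\in C_c^\infty(-1,1)$ with $\int\phi^2=1$. For large $N$, set

$$r_N=N^{-\min\{1,\,4s/(2s+1)\}},\qquad \delta=N^{-s/(s+1)},\qquad m=\lceil N^{1/(s+1)}\rceil.$$

### 3.1. The pilot and the linear term

A *pointer of width $\Lambda$* is a register $L^2(\mathbb R,d\lambda)$ prepared in the state $\phi_\Lambda(\lambda)=\Lambda^{-1/2}\phi(\lambda/\Lambda)$. In Hamiltonians, $\lambda$ denotes multiplication by $\lambda\mathbb 1_{\{|\lambda|\le\Lambda\}}$. The pointer is read by measuring $i\partial_\lambda$. If it has evolved under $\lambda f(t)$ during an interval $I$, the reading is

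$$\int_I f(t)\,dt+\xi/\Lambda. \tag{5}$$

Here the density of $\xi$ is the squared modulus of the unitary Fourier transform of $\phi$. Thus $\xi$ has all moments, and $\|\xi\|_2=\|\phi'\|_{L^2}$.

Let $I_0=[0,\varepsilon^2/m)$, and split the rest of $[0,1]$ into consecutive blocks $I_1,\dots,I_m$ of common length $h\in[1/(2m),1/m]$. For $k=1,\dots,m$, run a fresh pointer of width $\varepsilon N/2$ on $I_{k-1}$. Divide its reading by $|I_{k-1}|$ and clip to $[-1,1]$. This gives a pilot value $b_k$, which is available when $I_k$ begins. The residual is

$$e(t)=f(t)-b_k,\qquad t\in I_k.$$

One further pointer, the *main pointer*, is kept until time $1$. Its width is

$$\Lambda=\frac{1-3\varepsilon}{2Dr_N}.$$

From now on $\lambda$ and $\Lambda$ refer to this pointer. On $I_k$, $k\ge1$, it is subject to the Hamiltonian

$$\lambda\,[c_0(b_k)+c_1(b_k)e(t)]. \tag{6}$$

### 3.2. The quadratic and cubic terms

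Put $\kappa=\varepsilon N/12$. For window lengths $\ell_2,\ell_3$, define

$$\Gamma_2=\frac{\kappa\ell_2}{\pi},\qquad \Gamma_3=\Big(\frac{\kappa\ell_3}{2\pi}\Big)^2.$$

For $p=2,3$, let $\ell_p$ be the smallest number of the form $h/n$, $n\in\mathbb N$, for which $2M\Lambda\le3\kappa\Gamma_p$. For large $N$ this number exists, and

$$\ell_2\asymp (r_NN^2)^{-1},\qquad \ell_3\asymp(r_NN^3)^{-1/2}. \tag{7}$$

A *window of type $p$* is an interval $V=[t_V,t_V+\ell_p)$ contained in a block $I_k$, $k\ge1$, such that $t_V$ differs from the left end of $I_k$ by a multiple of $\ell_p/3$. Each window receives a fresh qubit in the state $|0\rangle$. In the local time $u=(t-t_V)/\ell_p$, the qubit evolves during $V$ under

$$e(t)\big[\kappa\cos(2\pi u)\,\sigma_y+\lambda\gamma_V\,O_p(u)\big], \tag{8}$$

where

$$\gamma_V=\frac{2c_p(b_k)}{3\Gamma_p},\qquad O_2(u)=\sin(2\pi u)\,\sigma_x,\qquad O_3(u)=|1\rangle\langle1|.$$

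The qubits are never measured. With $Y$ the final reading of the main pointer, the estimator is

$$\hat T=Y+|I_0|\,\Phi(b_2). \tag{9}$$

The choice of $\ell_p$ gives $\Lambda|\gamma_V|\le\kappa$. At most six windows are active at any time, and $1/r_N\le N$. The total coefficient of $f(t)$ therefore has norm at most

$$\frac{\varepsilon N}2+\frac{(1-3\varepsilon)N}2+12\kappa=\frac N2,$$

so the protocol has budget $N$.

## 4. Asymptotic theory

### 4.1. Minimax rate and exact constant

Define

$$\alpha_s=\begin{cases}4(s+1)/(2s+1),& s\le1/2,\\ 1+1/s,& s\ge1/2.\end{cases}$$

Since $\alpha_s<4$, the smoothness conditions below hold for every $\Phi\in C^4$.

**Theorem 4.1.** *Let $\Phi$ be non-affine and satisfy Assumption 2.1 with $\alpha\ge\alpha_s$. Then, as $N\to\infty$,*

$$R_N\asymp N^{-1}+N^{-4s/(2s+1)}.$$

**Theorem 4.2.** *Let $s>1/2$ and let Assumption 2.1 hold with $\alpha>\alpha_s$. Then*

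$$\lim_{N\to\infty}NR_N=\pi\max_{|x|\le1}|\Phi'(x)|.$$

Both theorems follow from the next two propositions.

**Proposition 4.3.** *Under Assumptions 2.1 and 2.4, the estimator (9) satisfies, for large $N$,*

$$\|\hat T-T(f)\|_2\le\frac{2D\|\phi'\|_{L^2}}{1-3\varepsilon}\,r_N+\frac{\varepsilon D(2L+4\|\phi'\|_{L^2})}{N}+C(\delta^\alpha+\tilde r_N).$$

*Here $\tilde r_N=r_N$ if $s\le1/2$, and $\tilde r_N=o(1/N)$ if $s>1/2$. The bound is uniform in $f$.*

**Proposition 4.4.** *Let $x_0\in(-1,1)$.*

*(a) If $\Phi$ is $C^1$ near $x_0$, then $\liminf NR_N\ge\pi|\Phi'(x_0)|$.*

*(b) If $\Phi$ is $C^2$ near $x_0$, then*

$$\liminf N^{4s/(2s+1)}R_N\ge \frac{L^{2/(2s+1)}|\Phi''(x_0)|}{64\pi^2}.$$

**Remark 4.5.** The proof of (a) uses only constant waveforms. For $s>1/2$, the minimax risk is therefore asymptotically the same as if $f$ were known to be constant. In particular, Theorem 4.2 carries over to smoother classes containing the constants in $[-1,1]$.

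At $s=1/2$ the Heisenberg rate persists, also for the Brownian example of Section 2. By (b), however, the constant of Theorem 4.2 fails there when $\Phi$ is smooth and non-affine and $L$ is large. We do not determine the constant for $s\le1/2$. All upper bounds assume ideal control and no decoherence.

### 4.2. Key ideas of the proofs

The first term of (8) rotates the qubit by a running Fourier coefficient of the residual. To leading order, the expectation of $O_p$ is then homogeneous of degree $p-1$ in $e$. The second term multiplies this expectation by $e(t)$ and moves the pointer by the result. Each window thus contributes a weighted integral of $e^p$, and the weights of three overlapping windows add up to a constant.

The qubits also add noise to the pointer. For $p=2$ the leading noise is proportional to $\int_0^1 e\sin(2\pi u)\,du$, which vanishes for constant $e$. Summed over windows, its variance is bounded by $N^{-2}$ times a discrete quadratic variation of $f$. This explains the threshold $1/2$.

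For the lower bound (b), we perturb $f$ with independent signs on short bins. Each bin acts only once, so its first-order effect averages out whatever the control does.

### 4.3. Non-smooth functionals and detection

The next result shows that $\alpha_s$ cannot be lowered in Theorem 4.1.

**Proposition 4.6.** *Let $\Phi(x)=|x|^q$, where $q\ge1$ is not an even integer. Then*

$$\lim_{N\to\infty}\frac{\log(1/R_N)}{\log N}=\min\Big\{1,\ \frac{4s}{2s+1},\ \frac{qs}{s+1}\Big\}.$$

Even integers $q$ are covered by Theorem 4.1.

Finally, consider the quantum version of the detection problem of Ingster (1982): test $f=0$ against $\{f\in\mathcal F_s(L):\|f\|_{L^2}\ge d\}$. For $\beta\in(0,1)$, let $d_N(\beta)$ be the infimum of those $d$ for which some protocol with budget $N$ has type I error plus maximal type II error at most $\beta$.

**Proposition 4.7.** *For every $\beta\in(0,1)$, we have $d_N(\beta)\asymp N^{-2s/(2s+1)}$.*

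## 5. Proofs

We repeatedly use the following consequence of Duhamel's formula. Suppose an evolution $U$ is isometric and the time integral of the norm of its generator is at most $g$. If $U^{(n)}$ is its Dyson series truncated after order $n$, then

$$\|U-U^{(n)}\|\le \frac{g^{n+1}}{(n+1)!}. \tag{10}$$

### 5.1. Proof of Proposition 4.3

Constants in $\lesssim$ and $\asymp$ may depend on $s,L,\Phi,\alpha,\varepsilon$ and $\phi$.

We begin with one window $V\subset I_k$ of type $p$ and length $\ell=\ell_p$. Fix $f$ and the pilot values, and regard $e$ as a function of $u\in[0,1]$. Put

$$\bar e=\int_0^1e\,du,\qquad a_V=\|e\|_{L^8(0,1)},\qquad v_V=\|e-\bar e\|_{L^8(0,1)},$$

$$w_2(u)=1-\cos2\pi u,\qquad w_3(u)=\tfrac23(1-\cos2\pi u)^2.$$

For fixed $\lambda$, let $\eta_V(\lambda)$ be the final state of the qubit, and let $\mu_V(\lambda)=\langle\eta_V,i\partial_\lambda\eta_V\rangle$. This number is real because $\eta_V$ is a unit vector.

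**Lemma 5.1.** *Uniformly in $|\lambda|\le\Lambda$,*

$$\Big|\mu_V-\frac{c_p(b_k)}3\int_Ve^p\,w_p\,dt\Big|\lesssim \ell\big(a_V^{p-2}v_V^2+N\ell\,a_V^{p+1}\big), \tag{11}$$

$$\|\partial_\lambda\eta_V\|\lesssim\begin{cases}v_V/N+\ell a_V^2,&p=2,\\ a_V^2/N,&p=3.\end{cases} \tag{12}$$

*Proof.* We drop the index $V$. Let $U(u,u')$ be the propagator of (8), and let $\eta_u=U(u,0)|0\rangle$. The integrated norm of (8) is at most $g=2\kappa\ell a$. Also $|\gamma|\lesssim(\kappa\ell)^{1-p}$. Duhamel's formula gives

$$i\partial_\lambda\eta=\gamma\ell\int_0^1e(u)\,U(1,u)O_p(u)\eta_u\,du,\qquad \mu=\gamma\ell\int_0^1e(u)\langle\eta_u,O_p(u)\eta_u\rangle\,du. \tag{13}$$

By (10), $\|U(u,u')-I\|\le g$. For $p=2$ this yields

$$\|\partial_\lambda\eta\|\le|\gamma|\ell\Big(\Big|\int_0^1e\sin(2\pi u)\,du\Big|+2ga\Big)\le|\gamma|\ell\,(v+2ga).$$

For $p=3$ we have $O_3|0\rangle=0$, so $\|\partial_\lambda\eta\|\le|\gamma|\ell ga$. This proves (12).

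For (11), define

$$S(u)=2\pi\int_0^ue(u')\cos(2\pi u')\,du',\qquad G(u)=\frac{\kappa\ell}{2\pi}S(u).$$

Since $-i\sigma_y|0\rangle=|1\rangle$, the first Dyson term of $\eta_u$ is $(G(u)-i\tilde G(u))|1\rangle$. Here $\tilde G$ is real, and $\tilde G=0$ if $p=3$. The remainder has norm at most $g^2/2$. Together with $\|\eta_u-|0\rangle\|\le g$ and $|G|\le g$, this gives

$$|\langle\eta_u,\sigma_x\eta_u\rangle-2G(u)|\le2g^2\quad(p=2),\qquad |\langle\eta_u,O_3\eta_u\rangle-G(u)^2|\le g^3\quad(p=3).$$

Inserting these bounds in (13), we obtain

$$|\mu-\gamma\Gamma_p\ell\,Q_p|\le2|\gamma|\ell ag^p\lesssim N\ell^2a^{p+1}, \tag{14}$$

where $Q_2=\int_0^1e\,S\sin(2\pi u)\,du$ and $Q_3=\int_0^1e\,S^2\,du$.

Write $e=\bar e+z$. Then $S(u)=\bar e\sin2\pi u+Z(u)$, where $Z(u)=2\pi\int_0^uz(u')\cos(2\pi u')\,du'$ satisfies $|Z|\le2\pi v$. By Fubini's theorem,

$$\int_0^1Z\sin(2\pi u)\,du=\int_0^1z\,(\cos^22\pi u-\cos2\pi u)\,du.$$

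Expanding in $z$, and using $|\bar e|\le a$ and $v\le2a$, we find

$$Q_2=\frac{\bar e^2}2+\bar e\int_0^1z\,(1-\cos2\pi u)\,du+O(v^2),$$

$$Q_3=\frac{\bar e^3}2+\bar e^2\int_0^1z\,(1-\cos2\pi u)^2\,du+O(av^2).$$

Because $\int_0^1 w_p=1$, the expression $\frac12\int_0^1e^pw_p\,du$ has the same terms of order zero and one in $z$. It therefore differs from $Q_p$ by $O(a^{p-2}v^2)$. Since $\gamma\Gamma_p=2c_p(b_k)/3$, (14) gives (11). $\square$

*Step 1: the pilot.* Clipping does not increase the distance to $f(t)$. By (5) and Assumption 2.4, for $t\in I_k$,

$$\|e(t)\|_8\le L(2/m)^s+\frac{2\|\xi\|_8}{\varepsilon N|I_{k-1}|}\lesssim\delta. \tag{15}$$

The pilot value cancels in $e-\bar e$. Hence, for every window of type $p$,

$$\|a_V\|_8\lesssim\delta,\qquad \|v_V\|_8\le L\ell_p^s. \tag{16}$$

The value $b_2$ is obtained from $I_1$. Using $h\ge1/(2m)$ and $m^{1+s}\ge N$, we get

$$\Big\|\int_{I_0}\Phi(f)\,dt-|I_0|\Phi(b_2)\Big\|_2\le\frac{\varepsilon^2D}{m}\Big(L(2/m)^s+\frac{4m\|\phi'\|_{L^2}}{\varepsilon N}\Big)\le\frac{\varepsilon D(2L+4\|\phi'\|_{L^2})}N. \tag{17}$$

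It remains to compare $Y$ with $T_1=\int_{[0,1]\setminus I_0}\Phi(f)\,dt$.

*Step 2: bias and variance.* The pilot registers act on the other systems only through their readings. Conditionally on $f$ and on these readings, the final state of the main pointer and the qubits is

$$\Psi(\lambda)=\phi_\Lambda(\lambda)\exp(-i\lambda\theta)\bigotimes_V\eta_V(\lambda),\qquad \theta=\sum_{k=1}^m\int_{I_k}[c_0(b_k)+c_1(b_k)e]\,dt.$$

The conditional root mean square of $Y-T_1$ equals $\|(i\partial_\lambda-T_1)\Psi\|$.

Write $i\partial_\lambda\eta_V=\mu_V\eta_V+\zeta_V$, so that $\zeta_V\perp\eta_V$ and $\|\zeta_V\|\le\|\partial_\lambda\eta_V\|$. When the tensor product is differentiated, the terms containing different $\zeta_V$ are mutually orthogonal. Therefore

$$\|(i\partial_\lambda-T_1)\Psi\|\le\frac{\|\phi'\|_{L^2}}\Lambda+B+W, \tag{18}$$

where

$$B=\sup_{|\lambda|\le\Lambda}\Big|\theta+\sum_V\mu_V-T_1\Big|,\qquad W^2=\sup_{|\lambda|\le\Lambda}\sum_V\|\partial_\lambda\eta_V\|^2.$$

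The first term in (18) is the first term in the proposition.

*Step 3: summing over windows.* Each $w_p$ is a non-negative trigonometric polynomial of degree at most two with mean one. Its three translates by $0$, $1/3$ and $2/3$ thus sum to $3$. Consequently the weights $w_p/3$ of the windows of type $p$ sum to one, except within distance $\ell_p$ of the ends of a block. There the sum lies in $[0,1]$. This exceptional set has measure at most $2m\ell_p$.

There are at most $3/\ell_p$ windows of type $p$. We combine (3), (11), (15) and (16) with the inequalities of Hölder and Minkowski. Eighth moments suffice, as all products have degree at most four. This gives

$$\|B\|_2\lesssim\delta^\alpha+\sum_{p=2}^3\big(\delta^{p-2}\ell_p^{2s}+N\ell_p\delta^{p+1}+m\ell_p\delta^p\big). \tag{19}$$

In the same way, (12) gives

$$\mathbb EW^2\lesssim\frac{\ell_2^{2s-1}}{N^2}+\ell_2\delta^4+\frac{\delta^4}{\ell_3N^2}. \tag{20}$$

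*Step 4: the case $s>1/2$.* By (7), $\ell_2\asymp\ell_3\asymp1/N$. Moreover $N^{-2s}=o(1/N)$, $\delta^3=o(1/N)$ and $m\delta^2\to0$. The sum in (19) is therefore $o(1/N)$, and (20) is $o(N^{-2})$.

*Step 5: the case $s\le1/2$.* Put $K=N^{2/(2s+1)}$. Then

$$r_N=K^{-2s}=K/N^2,\qquad \ell_2\asymp K^{-1},\qquad \ell_3\asymp(NK)^{-1/2},\qquad \delta\asymp m^{-s}\asymp m/N.$$

Comparing exponents shows that $m\lesssim N\le K\le m^2$ and $m^3\lesssim K^2$. In particular $\delta^4\lesssim r_N$. The first two kinds of terms in the sum in (19) satisfy

$$\ell_2^{2s}\asymp r_N,\qquad \delta\ell_3^{2s}\asymp(mNK)^{-s}\lesssim r_N,$$

$$N\ell_2\delta^3\asymp\frac{m^3}{KN^2}\lesssim r_N,\qquad N\ell_3\delta^4\lesssim\delta^4\lesssim r_N.$$

The third kind is dominated by the first, because $m\ell_p\le1$ implies $m\ell_p\delta^2\asymp m^{1-2s}\ell_p\le\ell_p^{2s}$.

Up to constants, the three terms of (20) are at most $K^{1-2s}/N^2$, $r_N/K$ and $r_NK/N^2$. Each of these is at most $r_N^2$.

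Taking $L^2$-norms in (18) and adding (17) completes the proof. $\square$

### 5.2. Proof of Proposition 4.4

*Part (a).* We use the band-limited prior argument of Górecki et al. (2020).

Assume $\Phi'(x_0)\ne0$, and let $0<c<|\Phi'(x_0)|$. Choose a closed interval $J\subset(-1,1)$, centred at $x_0$, on which $|\Phi'|\ge c$. Consider a protocol with maximal risk $R$. Clip its outcome to $\Phi(J)$, apply the inverse of $\Phi|_J$, and round to a finite grid $\{y_j\}\subset J$ of mesh at most $N^{-2}$. For constant waveforms $f\equiv x\in J$, this estimates $x$ with root mean squared error at most $R/c+N^{-2}$. Let $E_j$ be the positive operator associated with the outcome $y_j$, so that $\sum_jE_j=I$.

The final state $\psi(x)$ for $f\equiv x$ is defined for all real $x$. It extends to an entire function, and (4) gives $\|\psi(z)\|\le\exp(N|\operatorname{Im}z|/2)$. Let $\hat\phi$ be the unitary Fourier transform of $\phi$, and put

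$$\chi(x)=N^{1/4}\hat\phi\big(\sqrt N(x-x_0)\big),\qquad F_j(x)=\chi(x)E_j^{1/2}\psi(x).$$

By the Paley–Wiener theorem, the Fourier transform of each coordinate of $F_j(\cdot+y_j)$ is supported in an interval of length $N+2\sqrt N$. It belongs to $H^1(\mathbb R)$, so it vanishes at the endpoints. Wirtinger's inequality and Plancherel's identity give

$$\sum_j\int(x-y_j)^2\|F_j(x)\|^2dx\ \ge\ \frac{\pi^2}{(N+2\sqrt N)^2}\sum_j\int\|F_j(x)\|^2dx=\frac{\pi^2}{(N+2\sqrt N)^2}.$$

The left side is the Bayes risk for the prior density $\chi^2$. The contribution of $J$ is at most $(R/c+N^{-2})^2$. The rest is $o(N^{-2})$, uniformly over protocols, because $\hat\phi$ is a Schwartz function. Thus $\liminf NR_N\ge\pi c$. Letting $c\uparrow|\Phi'(x_0)|$ proves (a).

*Part (b).* For $K\in\mathbb N$ and $\tau\in[-1,1]^K$, put $\rho=LK^{-s}/(2\pi)$ and

$$f_\tau(t)=x_0+\rho\,\tau_k\sin(2\pi Kt),\qquad \frac{k-1}K\le t\le\frac kK. \tag{21}$$

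Then $|f_\tau(t)-f_\tau(t')|\le2\pi\rho\min\{1,K|t-t'|\}\le L|t-t'|^s$. So $f_\tau\in\mathcal F_s(L)$ for large $K$.

**Lemma 5.2.** *For every protocol with budget $N$ there is $\tau\in\{-1,1\}^K$ such that the laws of the outcome under $f_\tau$ and under $f\equiv x_0$ are within total variation distance $N\rho/(2\sqrt K)$.*

*Proof.* Pass to the interaction picture of the full evolution for $f\equiv x_0$, gates included. The evolution under $f_\tau$ becomes a product

$$U_K(\tau_K)\cdots U_1(\tau_1). \tag{22}$$

The generator of $U_k$ is linear in $\tau_k$, does not involve the other coordinates, and has integrated norm at most $g=N\rho/(2K)$.

Take independent uniform signs. The first Dyson term has mean zero, so (10) gives $\|\mathbb EU_k-I\|\le g^2/2$. By independence, the mean of (22) is the product of the contractions $\mathbb EU_k$. It is therefore within $Kg^2/2$ of $I$. The final states $\psi_\tau$ and $\psi_0$ thus satisfy

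$$\mathbb E\|\psi_\tau-\psi_0\|^2=2-2\operatorname{Re}\mathbb E\langle\psi_0,\psi_\tau\rangle\le Kg^2=\frac{N^2\rho^2}{4K}.$$

Some $\tau$ satisfies this bound individually. For any measurement, the total variation distance is at most $\|\psi_\tau-\psi_0\|$. $\square$

Take $K=\lceil(NL)^{2/(2s+1)}\rceil$. The distance in the lemma is then below $1/2$. For every sign vector,

$$\Delta:=|T(f_\tau)-\Phi(x_0)|=\Big|\int_0^1\Phi(x_0+\rho\sin2\pi u)\,du-\Phi(x_0)\Big|=\frac{\rho^2}4\big(|\Phi''(x_0)|+o(1)\big).$$

Under one of the two waveforms, the error is at least $\Delta/2$ with probability at least $1/4$. Hence $R_N\ge\Delta/4$. Since $\rho^2\sim L^{2/(2s+1)}N^{-4s/(2s+1)}/(4\pi^2)$, this proves (b). $\square$

### 5.3. Proof of Theorems 4.1 and 4.2

The condition $\alpha\ge\alpha_s$ is equivalent to $\delta^\alpha\le r_N$. Proposition 4.3 therefore gives $R_N\lesssim r_N$. If $s\ge1/2$, then $\Phi$ is $C^1$ and not constant, and Proposition 4.4(a) gives the matching lower bound. If $s<1/2$, then $\Phi$ is $C^2$ and not affine, and part (b) applies. This proves Theorem 4.1.

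Under the conditions of Theorem 4.2, we have $\delta^\alpha=o(1/N)$ and $D=\max|\Phi'|$. Letting first $N\to\infty$ and then $\varepsilon\to0$ in Proposition 4.3 gives

$$\limsup NR_N\le2D\|\phi'\|_{L^2}.$$

The function $\cos(\pi\lambda/2)$ has unit norm in $L^2(-1,1)$ and can be approximated in $H_0^1(-1,1)$ by admissible $\phi$. So $\|\phi'\|_{L^2}$ can be made arbitrarily close to $\pi/2$. The reverse inequality follows from Proposition 4.4(a) by taking the supremum over $x_0$. $\square$

### 5.4. Proof of Proposition 4.6

The upper bound on $R_N$ is Proposition 4.3 with $\alpha=\min\{q,4\}$. Proposition 4.4 with $x_0=1/2$ gives $R_N\gtrsim r_N$ for $q>1$. For $q=1$ the third exponent is the smallest. It thus suffices to show that $R_N\gtrsim N^{-aqs}$ for every $a>1/(s+1)$. We use moment matching, as in Lepski et al. (1999).

Take (21) with $x_0=0$ and $K=\lceil N^a\rceil$. Then $g=N\rho/K$ decays like a power of $N$, so we can fix $n$ with $Kg^{n+1}\to0$.

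The function $|x|^q$ is not a polynomial on $[-1,1]$. By the Hahn–Banach theorem, some signed measure annihilates all polynomials of degree at most $n$, but not $|x|^q$. Its normalized positive and negative parts are probability measures $\nu_0,\nu_1$ with the same first $n$ moments and different $q$-th absolute moments.

Draw the $\tau_k$ independently from $\nu_i$. In (22), the map $X\mapsto U_kXU_k^*$ is an isometry for the trace norm. Its generator is linear in $\tau_k$ and has integrated norm at most $g$. By (10), its averages under $\nu_0$ and $\nu_1$ differ by at most $2g^{n+1}$. Telescoping over the bins shows that the two averaged final states differ in trace norm by at most $2Kg^{n+1}\to0$.

On the other hand,

$$\rho^{-q}\,T(f_\tau)=\int_0^1|\sin2\pi u|^q\,du\cdot\frac1K\sum_{k=1}^K|\tau_k|^q$$

converges in probability to different constants under the two priors. Estimators with maximal risk $o(\rho^q)$ along a subsequence would distinguish the priors consistently, which is impossible. Hence $R_N\gtrsim\rho^q\asymp N^{-aqs}$. $\square$

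### 5.5. Proof of Proposition 4.7

For the lower bound, apply Lemma 5.2 with $x_0=0$ and $K=\lceil(aNL)^{2/(2s+1)}\rceil$, where $a>1/(4\pi(1-\beta))$. The total variation distance is less than $1-\beta$, while $\|f_\tau\|_{L^2}=\rho/\sqrt2\asymp N^{-2s/(2s+1)}$.

For the upper bound, split $[0,1]$ into $K=\lceil N^{2/(2s+1)}\rceil$ equal bins. On each bin run a fresh pointer of width $N/2$, and then measure the projection onto its initial state. Reject $f=0$ if any pointer has left that state. The type I error is zero.

Let $\bar f_k$ be the mean of $f$ on the $k$-th bin, and put $g_k=N\bar f_k/(2K)$. The $k$-th pointer stays in its initial state with probability $|\varphi(g_k)|^2$, where $\varphi$ is the characteristic function of the density $\phi^2$. There is $c>0$ with $|\varphi(g)|^2\le\exp(-c\min\{1,g^2\})$ for all $g$. The type II error is therefore at most

$$\exp\Big(-c\sum_{k=1}^K\min\{1,g_k^2\}\Big). \tag{23}$$

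Suppose that $\|f\|_{L^2}\ge(a+L)K^{-s}$. The step function with values $\bar f_k$ then has norm at least $aK^{-s}$, and so

$$\sum_kg_k^2\ge \frac{a^2N^2}{4K^{1+2s}}\ge \frac{a^2}{32}.$$

If all $|g_k|\le1$, then (23) is at most $\beta$ for a sufficiently large constant $a$. Otherwise some $|g_k|$ exceeds $1$. Neighbouring values differ by at most $NLK^{-1-s}/2\le L/(2\sqrt K)$. The number of indices with $|g_k|\ge1/2$ then tends to infinity, uniformly in $f$, and (23) tends to zero. $\square$
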